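\documentclass{elsarticle}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ed}{E^{\downarrow}}
\newcommand{\FS}{\mathfrak{F}}
\newcommand{\DT}{\mathfrak{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Fully symmetric traces are sums of Dixmier traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sukochev and Zanin proved that Dixmier traces are weak$^*$ dense among the fully symmetric traces on any fully symmetric operator ideal. We replace this approximation by an identity: every fully symmetric trace is a sum of at most continuum many Dixmier traces. We characterise the traces, and the ideals, for which one summand suffices, and show that the set of Dixmier traces is weak$^*$ sequentially closed. An explicit ideal with a Fatou norm carries fully symmetric traces which are not Dixmier traces.
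\end{abstract}

\maketitle

\section{Introduction}

Dixmier \cite{Dixmier} constructed positive traces vanishing on finite rank operators by renormalising the partial sums of the singular values $\mu(k,A)$, $k\geq0$. He started from a concave increasing function $\psi$ with $\psi(2t)/\psi(t)\to1$ and a dilation invariant singular state $\omega$ on $l_\infty$, and showed that
\begin{equation}\label{dixmier}
\tau_\omega(A)=\omega\Big(\frac1{\psi(n+1)}\sum_{k=0}^n\mu(k,A)\Big),\quad A\geq0,
\end{equation}
is additive on the positive cone of the Marcinkiewicz ideal
$$\mathcal M_\psi=\Big\{A\in B(H):\ \sum_{k=0}^n\mu(k,A)=O(\psi(n+1))\Big\}.$$
A trace of the form \eqref{dixmier} is monotone with respect to Hardy--Littlewood submajorization $\prec\prec$. Traces with this property are called fully symmetric, and their study goes back to \cite{DPSS}. On Marcinkiewicz ideals, Kalton, Sedaev and Sukochev proved the converse.

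\begin{thm}[\cite{KSS}]\label{kss}
Up to normalisation, all fully symmetric traces on $\mathcal M_\psi$ are given by \eqref{dixmier}.
\end{thm}

Analogues are known for the weak trace class \cite{SSUZ} and for tail majorization \cite{LU}. In these results, too, the ideal is determined by a single function.

Wodzicki \cite{Wodzicki} studied renormalised sums such as \eqref{dixmier} on more general ideals. Sukochev and Zanin \cite{SZ} then defined a Dixmier trace on an arbitrary fully symmetric ideal $\E$ as a functional \eqref{dixmier}, with $\mathcal M_\psi\subset\E$, which is finite and additive on the positive cone of $\E$. The function $\psi$ may depend on the trace. Their main result is the following.

\begin{thm}[\cite{SZ}]\label{sz}
A fully symmetric ideal with a non-zero continuous trace has Dixmier traces, and their weak$^*$ closure contains all fully symmetric traces.
\end{thm}

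This leaves open whether the closure is needed, that is, whether Theorem \ref{kss} holds for every fully symmetric ideal. We show that it does not, determine exactly when it does, and give a representation which is valid in all cases.

We count the zero functional as a Dixmier trace and write $\mathfrak c$ for the cardinality of the continuum. The symbol $\bigvee$ stands for the least upper bound with respect to $\prec\prec$. Let $p$ be a function on the positive cone of $\E$ and let $\delta>0$. Positive operators $\{A_i\}_{i\in I}$ in the unit ball of $\E$ form a \emph{$\delta$-family for $p$} if
\begin{equation}\label{family}
p\Big(\bigvee_{i\in F}a_iA_i\Big)\geq\delta\sum_{i\in F}a_i
\end{equation}
for all finite $F\subset I$ and all $a_i\geq0$. The cardinality of the family is that of $I$.

\begin{thm}\label{main}
Every fully symmetric trace $\varphi$ on a fully symmetric ideal is the sum of a family of at most $\mathfrak c$ Dixmier traces. Moreover, the following conditions are equivalent.
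\begin{enumerate}[(i)]
\item $\varphi$ is a Dixmier trace.
\item $\varphi$ is the weak$^*$ limit of a sequence of Dixmier traces.
\item $\varphi$ is not a sum of uncountably many non-zero fully symmetric traces.
\item There is no uncountable $\delta$-family for $\varphi$, for any $\delta>0$.
\end{enumerate}
\end{thm}

The finite partial sums are Dixmier traces, so the first assertion contains the density statement of Theorem \ref{sz}. Theorem \ref{main} follows from Theorems \ref{decomposition}, \ref{distance} and \ref{sequential}. Theorem \ref{distance} also computes the distance from $\varphi$ to the set of Dixmier traces.

The ideals to which Theorem \ref{kss} extends can be recognised from the norm alone. The relevant functional is
$$\pi(A)=\lim_{m\to\infty}\frac1m\|A^{\oplus m}\|_{\E},$$
which was shown in \cite{SZcrelle} to govern the existence of continuous traces.

\begin{thm}\label{main ideals}
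All fully symmetric traces on a fully symmetric ideal $\E$ are Dixmier traces if and only if $\E$ contains no uncountable $\frac12$-family for $\pi$. If such a family exists, then the Dixmier traces are nowhere dense, in the norm topology, among the fully symmetric traces.
\end{thm}

This is proved in Theorem \ref{criterion}. For Fatou norms, Theorem \ref{fatou} turns it into a condition on countably many finite rank operators. Both alternatives occur among concrete ideals. On the ideal
$$\mathcal G=\Big\{A\in B(H):\ \sum_{k=0}^n\frac{\mu(k,A)}{\log(k+2)}=O(\log\log n)\Big\},$$
every dilation invariant singular state $\omega$ defines a fully symmetric trace
\begin{equation}\label{example}
\vartheta_\omega(A)=\omega\Big(\frac1{\log\log(n+3)}\sum_{k=0}^n\frac{\mu(k,A)}{\log(k+2)}\Big),\quad A\geq0.
\end{equation}
No $\vartheta_\omega$ is a Dixmier trace, or even belongs to the weak$^*$ closure of a countable set of Dixmier traces (Theorem \ref{explicit}). Thus density cannot be improved to equality in Theorem \ref{sz}, nor to norm density or sequential density, and the bound $\mathfrak c$ in Theorem \ref{main} is attained. We know of no earlier example of a fully symmetric trace which is not a Dixmier trace.

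\section{Preliminaries}

We refer to \cite{LSZ} for general background. The Hilbert space $H$ is separable and infinite-dimensional. Sequences are identified with step functions on $[0,\infty)$ and with diagonal operators. For a compact operator $A$, set
$$S_A(t)=\int_0^t\mu(s,A)\,ds,\quad t\geq0.$$
This function is concave, and affine between consecutive integers. We write $B\prec\prec A$ if $S_B\leq S_A$; it suffices to check this at the integers.

\begin{defi}
A non-zero two-sided ideal $\E$ of compact operators with a complete norm $\|\cdot\|$ is fully symmetric if $B\prec\prec A\in\E$ implies $B\in\E$ and $\|B\|\leq\|A\|$. A linear functional $\varphi$ on $\E$ is a fully symmetric trace if $\varphi(B)\leq\varphi(A)$ whenever $A,B\in\E$ are positive and $B\prec\prec A$. The cone of these functionals is denoted by $\FS$.
\end{defi}

We fix such an ideal $\E$. Its real diagonal operators form a Banach lattice $E$, and $\Ed$ denotes the cone of non-negative non-increasing sequences in $E$. The map $x\mapsto S_x$ is additive on $\Ed$. The norm is called a Fatou norm if the unit ball of $\Ed$ is closed under coordinatewise limits.

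The dilation $\sigma_m$ repeats each term of a sequence $m$ times. Put $D_m=\frac1m\sigma_m$. For $x\in\Ed$ we have
$$S_{D_mx}(t)=S_x(t/m),\qquad \pi(x)=\lim_{m\to\infty}\|D_mx\|=\inf_m\|D_mx\|.$$
Every $\varphi\in\FS$ is positive, bounded and unitarily invariant. It satisfies $|\varphi(A)|\leq\varphi(\mu(A))$ and $\varphi(D_mx)=\varphi(x)$. Hence $\|\varphi\|$ is the supremum of $\varphi$ over the unit ball of $\Ed$, and
\begin{equation}\label{phi pi}
\varphi(x)\leq\|\varphi\|\,\pi(x),\quad x\in\Ed.
\end{equation}
Inequalities between traces, and sums of families of traces, are understood pointwise on positive operators. Such sums then converge absolutely at every $A\in\E$. In \eqref{family} we may and shall assume that all members lie in $\Ed$.

A state $\omega$ on $l_\infty$ is singular if it vanishes on $c_0$, and dilation invariant if $\omega\circ\sigma_m=\omega$ for all $m$. Every state is extended to unbounded non-negative sequences by
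$$\omega(v)=\lim_{k\to\infty}\omega(\min\{v,k\}).$$
This extension is monotone and additive \cite[Lemmas 4.1 and 4.2]{SZ}.

\begin{defi}[{\cite[Definition 4.4]{SZ}}]
Let $\psi$ be concave, non-decreasing and positive on $(0,\infty)$, with $\mathcal M_\psi\subset\E$. Let $\omega$ be a dilation invariant singular state. If \eqref{dixmier} is finite and additive on the positive cone of $\E$, its linear extension is a Dixmier trace. The subset of $\FS$ formed by these traces and $0$ is denoted by $\DT$.
\end{defi}

The following standard observation (compare \cite{DPSS}) allows us to work on $\Ed$.

\begin{lem}\label{lifting}
Let $f:\Ed\to[0,\infty)$ be additive and monotone with respect to $\prec\prec$, and let $f\circ D_2=f$. Then $f$ extends to a unique element of $\FS$.
\end{lem}
\begin{proof}
Additivity and monotonicity make $f$ positively homogeneous. For positive $A,B\in\E$, the Ky Fan inequalities give
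$$D_2(\mu(A)+\mu(B))\prec\prec A+B\prec\prec\mu(A)+\mu(B).$$
So $A\mapsto f(\mu(A))$ is additive on the positive cone of $\E$, and it extends linearly.
\end{proof}

As in \cite{SZ}, define $x\wedge y\in\Ed$ by $S_{x\wedge y}(n)=\min\{S_x(n),S_y(n)\}$ for integers $n\geq0$. For $x_1,\dots,x_r\in\Ed$, define $z=\bigvee_ix_i$ by requiring $\{S_z(n)\}_{n\geq0}$ to be the least concave majorant of $\{\max_iS_{x_i}(n)\}_{n\geq0}$. Then $z\prec\prec\sum_ix_i$, so $z\in\Ed$. For operators, $\bigvee_iA_i$ means $\bigvee_i\mu(A_i)$.

\begin{lem}\label{join}
Let $z=\bigvee_ix_i$ and $g=\max_iS_{x_i}$. For all integers $n\geq0$,
\begin{enumerate}[(i)]
\item $z(n)\leq\max_ix_i(n)$;
\item $2S_{D_2z}(n)-S_z(n)\leq g(n)$;
\item $S_z(n)\leq2g(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $l=0$ or $z(l-1)>z(l)$, then $S_z(l)=g(l)$. Indeed, $S_z(0)=0$, and in the second case the value $S_z(l)$ could otherwise be lowered without destroying concavity.

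For (i), assume $z(n)>0$ and take the least $l>n$ with $z(l)<z(n)$. Then $S_z(l)=S_{x_i}(l)$ for some $i$, while $S_z(l-1)\geq S_{x_i}(l-1)$. Hence $z(n)=z(l-1)\leq x_i(l-1)\leq x_i(n)$.

For (ii) and (iii), let $n\geq1$ and take the least $l$ with $z(l)=z(n-1)$. Then
$$S_z(n)-nz(n-1)\leq S_z(n)-(n-l)z(n-1)=S_z(l)=g(l)\leq g(n).$$
Now (ii) follows from $nz(n-1)\leq2(S_z(n)-S_z(n/2))$, and (iii) from $nz(n-1)\leq\max_inx_i(n-1)\leq g(n)$.
\end{proof}

\begin{lem}\label{join estimate}
For $\varphi\in\FS$ and $b,x_1,\dots,x_r\in\Ed$,
$$\varphi\Big(\bigvee_ix_i\Big)\leq\varphi(b)+\sum_i\big(\varphi(x_i)-\varphi(x_i\wedge b)\big).$$
\end{lem}
\begin{proof}
At the integers, $\max_iS_{x_i}\leq S_b+\sum_i(S_{x_i}-S_{x_i\wedge b})$. With $z=\bigvee_ix_i$, Lemma \ref{join}(ii) therefore gives
$$2D_2z+\sum_ix_i\wedge b\prec\prec z+b+\sum_ix_i.$$
Apply $\varphi$.
\end{proof}

\section{Fully symmetric traces decompose into Dixmier traces}

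Here we split off the relatively normal parts of a trace one after another, until nothing is left. The outcome is Theorem \ref{decomposition}.

For $x,b\in\Ed$, write $x\ll b$ if $x\prec\prec nb$ for some $n$. Every countable set $\{b_j\}\subset\Ed$ has an upper bound for $\ll$, namely
\begin{equation}\label{bound}
b=\sum_j\frac{2^{-j}b_j}{1+\|b_j\|}.
\end{equation}
For $\varphi\in\FS$, set
$$\varphi_b(x)=\lim_{n\to\infty}\varphi(x\wedge nb),\quad x\in\Ed.$$
This is the normal part of $\varphi$ with respect to $\mathcal M_{S_b}$ introduced in \cite{SZ}. We call $\varphi$ \emph{$b$-normal} if $\varphi=\varphi_b$. That $\varphi_b$ is a fully symmetric trace is proved in \cite[Section 3]{SZ}. For the iteration we need the remainder to be fully symmetric as well.

\begin{lem}\label{normal}
Both $\varphi_b$ and $\varphi-\varphi_b$ belong to $\FS$. The trace $\varphi_b$ is $b$-normal. If $c\ll b$, then $\varphi_b(c)=\varphi(c)$ and $\varphi_c\leq\varphi_b$; in particular, $c$-normal traces are $b$-normal.
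\end{lem}
\begin{proof}
We have
$$(x+y)\wedge nb\prec\prec x\wedge nb+y\wedge nb\prec\prec(x+y)\wedge2nb,$$
so $\varphi_b$ is additive. It is clearly monotone. It is $D_2$-invariant because
$$D_2(x\wedge nb)\prec\prec(D_2x)\wedge nb\prec\prec x\wedge nb.$$
The function $s\mapsto s-\min\{s,t\}$ is non-decreasing for each $t$. Hence $x\prec\prec y$ implies
$$x+y\wedge nb\prec\prec y+x\wedge nb.$$
Applying $\varphi$ and letting $n\to\infty$, we see that $\varphi-\varphi_b$ is monotone. Lemma \ref{lifting} now applies to both functionals. The other assertions are immediate from the definition.
\end{proof}

In the next lemma, (iii)$\Rightarrow$(i) is \cite[Theorem 5.2]{SZ}, which rests on \cite{KSS}; we include a short proof along the same lines. Condition (ii) shows that dropping all the restrictions on $\psi$ and $\omega$ yields no new traces. Our negative results therefore also apply to non-concave renormalisations such as those of \cite{Wodzicki}.

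\begin{lem}\label{dixmier normal}
For $0\neq\varphi\in\FS$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\varphi\in\DT$.
\item $\varphi$ is given by \eqref{dixmier} for some strictly positive sequence $\psi$ and some state $\omega$.
\item $\varphi$ is $b$-normal for some $b\in\Ed$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $\psi$, write $Tx=\{S_x(n+1)/\psi(n+1)\}_{n\geq0}$. The implication (i)$\Rightarrow$(ii) is trivial.

Assume (ii), and let $c=\sup_{x\in\Ed}\omega(\min\{Tx,1\})$. Applying \eqref{bound} to a maximising sequence, we find $b$ with $\omega(\min\{nTb,1\})\to c$ as $n\to\infty$. For non-negative numbers $u,v$,
$$\min\{v,1\}\leq\min\{v,u\}+\min\{v+u,1\}-\min\{u,1\}.$$
Take $v=Tx$ and $u=nTb$, and apply $\omega$. This gives
$$\omega(\min\{Tx,1\})\leq\varphi(x\wedge nb)+c-\omega(\min\{nTb,1\}).$$
Thus $\omega(\min\{Tx,1\})\leq\varphi_b(x)$. Replacing $x$ by $x/k$, we get $\omega(\min\{Tx,k\})\leq\varphi_b(x)$. Letting $k\to\infty$ proves (iii).

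Assume (iii). Since $\varphi\neq0$, we have $\varphi(b)>0$. Rescale $b$ so that $\varphi(b)=1$, and take $\psi=S_b$. The rule
$$Tx-Ty\mapsto\varphi(x)-\varphi(y),\quad x,y\ll b,$$
defines a positive functional on a subspace of real $l_\infty$, with value $1$ at $Tb=1$. Extend it to a state $\omega_0$. For $x\ll b$, the sequence $r_m(x)=Tx-TD_mx$ is non-negative and is annihilated by $\omega_0$. The $n$-th term of $r_m(b)$ is strictly positive when $m>n+1$, so $\omega_0$ is singular.

Let $n'=\lfloor n/m\rfloor+1$. Then $(n+1)/m\leq n'\leq n+1$ and
$$(\sigma_mTx-Tx)(n)=\frac{S_x(n')}{S_b(n')}\cdot\frac{S_b(n+1)-S_b(n')}{S_b(n+1)}-\frac{S_x(n+1)-S_x(n')}{S_b(n+1)}.$$
Hence $|\sigma_mTx-Tx|\leq\|Tx\|_\infty r_m(b)+r_m(x)$. So each $\omega_0\circ\sigma_m$ is a singular state which takes the value $\varphi(x)$ at $Tx$, for all $x\ll b$. By the Markov--Kakutani theorem, the weak$^*$ closed convex hull of these states contains a dilation invariant state $\omega$. For arbitrary $x\in\Ed$, we conclude that
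$$\omega(Tx)=\lim_{k\to\infty}\omega(T(x\wedge kb))=\varphi_b(x)=\varphi(x).$$
\end{proof}

By \eqref{bound}, any countably many Dixmier traces are $b$-normal for a common $b$. Monotone convergence then shows that a convergent countable sum of Dixmier traces is a Dixmier trace.

\begin{thm}\label{decomposition}
Let $\varphi\in\FS$.
\begin{enumerate}[(i)]
\item There is a family $\{\tau_i\}_{i\in I}\subset\DT$ with $|I|\leq\mathfrak c$ and $\varphi=\sum_{i\in I}\tau_i$.
\item If $\varphi=\sum_{i\in I}\tau_i=\sum_{j\in J}\theta_j$, where $\tau_i\in\DT$ and $0\neq\theta_j\in\FS$, then $|J|\leq\aleph_0|I|$.
\item $\varphi\in\DT$ if and only if $\varphi$ is not a sum of uncountably many non-zero elements of $\FS$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Enumerate $\Ed$ as $\{b_\alpha\}_{\alpha<\mathfrak c}$. Starting from $\rho_0=\varphi$, define
$$\tau_\alpha=(\rho_\alpha)_{b_\alpha},\qquad\rho_{\alpha+1}=\rho_\alpha-\tau_\alpha.$$
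At a limit ordinal $\lambda$, let $\rho_\lambda$ be the pointwise limit on $\Ed$ of the decreasing net $\{\rho_\alpha\}_{\alpha<\lambda}$. Lemmas \ref{lifting}, \ref{normal} and \ref{dixmier normal} show inductively that $\rho_\alpha\in\FS$, $\tau_\alpha\in\DT$ and $\varphi=\rho_\alpha+\sum_{\beta<\alpha}\tau_\beta$. Since $\rho_{\mathfrak c}(b_\alpha)\leq\rho_{\alpha+1}(b_\alpha)=0$ for every $\alpha$, we have $\rho_{\mathfrak c}=0$.

(ii) Let $\tau_i$ be $b_i$-normal. For each $i$, only countably many $j$ satisfy $\theta_j(b_i)>0$. It therefore suffices to show that no $\theta_j$ vanishes at all the $b_i$. Suppose that one does. For finite $F\subset I$ and $b=\sum_{i\in F}b_i$, we then have $(\theta_j)_b=0$. Since $\varphi-\theta_j\in\FS$,
$$\sum_{i\in F}\tau_i=\sum_{i\in F}(\tau_i)_b\leq\varphi_b=(\varphi-\theta_j)_b\leq\varphi-\theta_j.$$
Taking the supremum over $F$ gives $\theta_j=0$, a contradiction.

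(iii) If $\varphi\in\DT$, apply (ii) with $|I|=1$. If $\varphi\notin\DT$, then uncountably many summands in (i) are non-zero, because $\DT$ is closed under countable sums.
\end{proof}

\section{Dixmier traces are weak$^*$ sequentially closed}

We now measure how far a trace is from $\DT$ by means of $\delta$-families. This leads to Theorems \ref{distance} and \ref{sequential}.

\begin{lem}\label{construct}
Let $\varphi\in\FS$ and $\delta>0$. If $\|\varphi-\varphi_b\|>\delta$ for every $b\in\Ed$, then there is an uncountable $\delta$-family for $\varphi$.
\end{lem}
\begin{proof}
We proceed by induction over the countable ordinals $\alpha$. Use \eqref{bound} to choose $b_\alpha$ with $x_\beta\ll b_\alpha$ for all $\beta<\alpha$. Then choose $x_\alpha$ in the unit ball of $\Ed$ with $(\varphi-\varphi_{b_\alpha})(x_\alpha)>\delta$.

Let $F$ be a finite set of countable ordinals with largest element $\alpha$. Put $z=\bigvee_{\beta\in F}a_\beta x_\beta$, and let $z'$ be the same expression with $\alpha$ omitted (so $z'=0$ if $F=\{\alpha\}$). Then $z'\ll b_\alpha$. Both $\varphi_{b_\alpha}$ and $\varphi-\varphi_{b_\alpha}$ are fully symmetric, so
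$$\varphi(z)\geq\varphi_{b_\alpha}(z')+(\varphi-\varphi_{b_\alpha})(a_\alpha x_\alpha)\geq\varphi(z')+\delta a_\alpha.$$
Induction on $|F|$ gives \eqref{family}.
\end{proof}

For $\varphi,\tau\in\FS$, let $(\varphi-\tau)^+$ be the positive part of $\varphi-\tau$ in the dual of the Banach lattice $E$. It is a positive linear functional on $E$, given by
$$(\varphi-\tau)^+(x)=\sup_{0\leq y\leq x}(\varphi-\tau)(y),\quad0\leq x\in E.$$

\begin{lem}\label{obstruct}
Let $\{x_i\}_{i\in I}$ be a $\delta$-family for $\varphi\in\FS$, and let $\tau\in\DT$. Then $(\varphi-\tau)^+(x_i)\geq\delta$ for all but countably many $i$.
\end{lem}
\begin{proof}
Let $\tau$ be $b$-normal and put $\rho=(\varphi-\tau)^+$. Whenever $\rho(x_i)<\delta$, there is $n\in\mathbb N$ such that
$$\rho(x_i)+\tau(x_i)-\tau(x_i\wedge nb)\leq\delta-\frac1n.$$
If this happens for uncountably many $i$, then a single $n$ serves for infinitely many of them. Let $F$ be a finite set of such indices and let $z=\bigvee_{i\in F}x_i$. Lemma \ref{join}(i) gives $\rho(z)\leq\sum_{i\in F}\rho(x_i)$. Together with Lemma \ref{join estimate}, this yields
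$$\delta|F|\leq\varphi(z)\leq\tau(z)+\rho(z)\leq n\tau(b)+\Big(\delta-\frac1n\Big)|F|,$$
which is false when $|F|>n^2\tau(b)$.
\end{proof}

\begin{thm}\label{distance}
For $\varphi\in\FS$, let $\delta(\varphi)$ be the supremum of all $\delta>0$ for which $\varphi$ has an uncountable $\delta$-family, with $\sup\emptyset=0$. Then
$$\dist(\varphi,\DT)=\min_{b\in\Ed}\|\varphi-\varphi_b\|=\delta(\varphi).$$
In particular, $\varphi\in\DT$ if and only if $\delta(\varphi)=0$.
\end{thm}
\begin{proof}
If $c\ll b$, then $\|\varphi-\varphi_b\|\leq\|\varphi-\varphi_c\|$. So the minimum is attained, by \eqref{bound}. Since $\varphi_b\in\DT$, it is at least $\dist(\varphi,\DT)$. By Lemma \ref{construct}, it is at most $\delta(\varphi)$. Finally, $(\varphi-\tau)^+(x)\leq\|\varphi-\tau\|\,\|x\|$, so Lemma \ref{obstruct} gives $\delta(\varphi)\leq\|\varphi-\tau\|$ for every $\tau\in\DT$.
\end{proof}

We shall use Grothendieck's theorem \cite{Grothendieck} that weak$^*$ convergent sequences in $l_\infty^*$ converge weakly. It enters as in the classical theory of weak$^*$ convergent sequences in duals of vector lattices (see \cite{AB}).

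\begin{thm}\label{sequential}
The weak$^*$ limit of a sequence of Dixmier traces is a Dixmier trace.
\end{thm}
\begin{proof}
Let $\tau_n\in\DT$ converge weak$^*$ to $\varphi$. Then $\varphi\in\FS$. Set
$$\tau=\sum_n\frac{2^{-n}\tau_n}{1+\|\tau_n\|}\in\DT.$$
Fix $x\in\Ed$ and $\varepsilon>0$. The functionals $y\mapsto\tau_n(xy)$ on $l_\infty$ converge to $y\mapsto\varphi(xy)$ weak$^*$, and hence weakly. By Mazur's theorem, some convex combination $\theta$ of the $\tau_n$ satisfies
$$|\varphi(xy)-\theta(xy)|\leq\varepsilon\|y\|_\infty,\quad y\in l_\infty.$$
For large $k$ we have $\theta\leq k\tau$, and therefore $(\varphi-k\tau)^+(x)\leq\varepsilon$. Thus $(\varphi-k\tau)^+(x)\to0$ as $k\to\infty$, for every $x\in\Ed$.

Suppose that $\{x_i\}$ is an uncountable $\delta$-family for $\varphi$. Then, for some $k$, uncountably many $i$ satisfy $(\varphi-k\tau)^+(x_i)<\delta$. This contradicts Lemma \ref{obstruct} for the Dixmier trace $k\tau$. Hence $\varphi\in\DT$ by Theorem \ref{distance}.
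\end{proof}

\section{Ideals on which all fully symmetric traces are Dixmier traces}

This section contains the criterion for $\DT=\FS$ (Theorem \ref{criterion}) and its form for Fatou norms (Theorem \ref{fatou}). The key step is to produce a summable family of traces from a $\delta$-family for $\pi$. For a family with one member, this is the existence theorem for fully symmetric traces from \cite{SZcrelle}.

We use the Mazur--Orlicz theorem \cite{MO}: if $P$ is a sublinear functional on a real vector space and $C$ is a non-empty convex subset, then some linear $\Theta\leq P$ satisfies $\inf_C\Theta=\inf_CP$.

\begin{lem}\label{hb}
Let $\{x_i\}_{i\in I}$ be a $\delta$-family for $\pi$. There are $\theta_i\in\FS$ such that $\theta_i(x_i)\geq\delta$ for all $i$, and $\sum_{i\in I}\theta_i(x)\leq\|x\|$ for all $x\in\Ed$.
\end{lem}
\begin{proof}
Let $X$ be the vector lattice of real sequences $f=\{f(n)\}_{n\geq1}$ such that $|f|\leq S_x$ for some $x\in\Ed$. Define
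$$p(f)=\inf\{\|x\|:\ x,y\in\Ed,\ f\leq S_x+S_y-S_{D_2y}\},\quad f\in X.$$
This functional is sublinear and monotone. Also, $p(S_x)\leq\|x\|$ and $p(S_y-S_{D_2y})=0$.

For finite $F\subset I$, let $g=\max_{i\in F}a_iS_{x_i}$ and $z=\bigvee_{i\in F}a_ix_i$. We claim that
\begin{equation}\label{p pi}
p(g)\geq\pi(z).
\end{equation}
Suppose that $g\leq S_x+S_y-S_{D_2y}$ at the integers. By Lemma \ref{join}(ii), $S_z\leq g+2(S_z-S_{D_2z})$ there. Putting $u=y+2z$, we obtain
$$S_z(t)\leq S_x(t)+S_u(t)-S_u(t/2).$$
This holds for all $t\geq0$, since each term is affine between consecutive integers. Adding these inequalities at the points $2^{-j}t$, $0\leq j<N$, we get
$$NS_z(2^{-N}t)\leq NS_x(t)+S_u(t).$$
Hence $\|D_{2^N}z\|\leq\|x\|+\|u\|/N$. Letting $N\to\infty$ proves \eqref{p pi}.

On the space of finitely supported families $(f_i)_{i\in I}$ in $X$, consider the sublinear functional $P((f_i))=p(\max_if_i^+)$. Let $C$ be the convex set of finitely supported families $(a_iS_{x_i})$ with $a_i\geq0$ and $\sum_ia_i=1$. By \eqref{family} and \eqref{p pi}, $P\geq\delta$ on $C$. The Mazur--Orlicz theorem gives linear functionals $\Theta_i$ on $X$ such that
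$$\Theta_i(S_{x_i})\geq\delta,\qquad\sum_i\Theta_i(f_i)\leq P((f_i)).$$
Each $\Theta_i$ is positive, because $\Theta_i(f)\leq p(0)=0$ for $f\leq0$. It therefore vanishes at the non-negative elements $S_y-S_{D_2y}$, on which $p$ is zero. By Lemma \ref{lifting}, $\theta_i(x)=\Theta_i(S_x)$ defines an element of $\FS$. Finally, $\sum_{i\in F}\theta_i(x)\leq p(S_x)\leq\|x\|$ for every finite $F$.
\end{proof}

\begin{thm}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\DT=\FS$.
\item $\DT$ is norm dense in $\FS$.
\item Every element of $\FS$ is the weak$^*$ limit of a sequence from $\DT$.
\item For every $\delta>0$, there is no uncountable $\delta$-family for $\pi$.
\item For some $\delta\in(0,1)$, there is no uncountable $\delta$-family for $\pi$.
\end{enumerate}
If they fail, then some $\varphi\in\FS$ satisfies $\|\varphi\|=\dist(\varphi,\DT)=1$, and $\DT$ is nowhere dense in $\FS$ for the norm topology.
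\end{thm}
\begin{proof}
Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is Theorem \ref{sequential}. If (iv) fails, then Lemma \ref{hb} gives a trace $\sum_i\theta_i\in\FS$ with uncountably many non-zero summands. By Theorem \ref{decomposition}(iii), this trace is not in $\DT$. Thus (i)$\Rightarrow$(iv), and (iv)$\Rightarrow$(v) is trivial.

Suppose that (i) fails, and take $\rho\in\FS\setminus\DT$. By Theorem \ref{distance}, there is $b$ with $d=\|\rho-\rho_b\|=\dist(\rho,\DT)>0$. The trace $\varphi=(\rho-\rho_b)/d$ lies in $\FS$ and has norm one. For $\tau\in\DT$,
$$\|\varphi-\tau\|=\frac1d\|\rho-(\rho_b+d\tau)\|\geq1.$$
So $\dist(\varphi,\DT)=1$, and $\varphi$ has an uncountable $\delta$-family for every $\delta<1$. By \eqref{phi pi}, these are $\delta$-families for $\pi$. Hence (v) fails.

Finally, for $\theta\in\FS$ and $\varepsilon>0$ we have $\delta(\theta+\varepsilon\varphi)\geq\varepsilon$, so $\theta+\varepsilon\varphi\notin\DT$. The norm closed set $\DT$ thus has empty interior in $\FS$.
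\end{proof}

Condition (v) gives a sufficient condition which is easy to test.

\begin{cor}\label{sufficient}
Suppose that there are $n\in\mathbb N$ and $c<1$ such that $\pi(x_1\vee\dots\vee x_n)\leq cn$ for all $x_1,\dots,x_n$ in the unit ball of $\Ed$. Then $\DT=\FS$.
\end{cor}

For a Fatou norm, uncountable families can be replaced by trees. The passage is modelled on the construction of perfect cliques for $G_\delta$ relations (see \cite{Kubis,DK}). Below, $s$ runs over non-empty finite words in $0$ and $1$, and $|s|$ is the length of $s$.

\begin{thm}\label{fatou}
Let $\E$ have a Fatou norm. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\DT\neq\FS$.
\item There are finitely supported $y_s$ in the unit ball of $\Ed$ such that $y_s\leq y_{s0}$, $y_s\leq y_{s1}$ and
$$\Big\|D_n\bigvee_{|s|=n}a_sy_s\Big\|\geq\frac12\sum_{|s|=n}a_s,\quad n\geq1,\ a_s\geq0.$$
\item Some $\varphi\in\FS$ is not a sum of fewer than $\mathfrak c$ Dixmier traces.
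\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Theorem \ref{criterion} provides an uncountable $\frac9{10}$-family $K$ for $\pi$. Its members are distinct, since $\pi(x\vee x)\leq1$ on the unit ball. Give $K$ the topology of coordinatewise convergence, which is second countable. After discarding countably many members, we may assume that $K$ has no isolated points.

Fix numbers $\frac34\leq\lambda_1<\lambda_2<\dots<1$. We construct integers $N_1<N_2<\cdots$ and, for each $n$, distinct elements $x_s\in K$, $|s|=n$. The required sequences will be $y_s=\lambda_nx_s\chi_{[0,N_n)}$. Start with any two distinct $x_0,x_1\in K$.

Suppose that the $x_s$, $|s|=n$, have been chosen. For $a$ in the simplex $a_s\geq0$, $\sum_sa_s=1$, put
$$z(a)=\bigvee_sa_sx_s,\qquad z_N(a)=\bigvee_sa_sx_s\chi_{[0,N)}.$$
The functions $S_{z_N(a)}$ increase to a concave majorant of $\max_sa_sS_{x_s}$ which does not exceed $S_{z(a)}$. So $z_N(a)\to z(a)$ coordinatewise. By the Fatou property,
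$$\|D_nz_N(a)\|\uparrow\|D_nz(a)\|\geq\frac9{10}.$$
The function $a\mapsto\|D_nz_N(a)\|$ is continuous, since
$$z_N(a)\prec\prec z_N(a')+\sum_s|a_s-a'_s|x_s.$$
By compactness of the simplex, we can choose $N_n$ so large that $\|D_nz_{N_n}(a)\|>\frac23$ for all $a$. As $\lambda_n\geq\frac34$, this gives the inequality in (ii) at level $n$.

The set of $x\in K$ satisfying $\lambda_{n+1}x(k)\geq\lambda_nx_s(k)$ for all $k<N_n$ is a neighbourhood of $x_s$ in $K$, and hence is infinite. Choose $x_{s0}$ and $x_{s1}$ from it, keeping all $2^{n+1}$ new elements distinct. This ensures that $y_s\leq y_{s0}$ and $y_s\leq y_{s1}$.

(ii)$\Rightarrow$(iii). For an infinite word $\xi$, let $x_\xi$ be the increasing limit of the $y_s$ along the initial segments $s$ of $\xi$. It lies in the unit ball of $\Ed$ by the Fatou property. Finitely many distinct infinite words have distinct initial segments of length $n$ for all large $n$. For such $n$,
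$$\Big\|D_n\bigvee_\xi a_\xi x_\xi\Big\|\geq\frac12\sum_\xi a_\xi.$$
Thus $\{x_\xi\}$ is a $\frac12$-family for $\pi$ of cardinality $\mathfrak c$. Lemma \ref{hb} and Theorem \ref{decomposition}(ii) now give (iii).

The implication (iii)$\Rightarrow$(i) is trivial.
\end{proof}

\section{Weighted Marcinkiewicz ideals}

We finish with concrete ideals. Theorem \ref{weighted} shows that, within a natural class, Theorem \ref{kss} holds only for the Marcinkiewicz ideals themselves. Theorem \ref{explicit} treats the traces \eqref{example}.

Let $w=\{w(k)\}_{k\geq0}$ be positive and non-increasing, with $w(2k)/w(k)\to1$. Put $W(n)=\sum_{k<n}w(k)$. Then $w$ is slowly varying, so $w(mk)/w(k)\to1$ for each $m$, and $W(n)\sim nw(n)$ by Karamata's theorem \cite{BGT}. Let $\{\Phi(n)\}_{n\geq1}$ be positive and non-decreasing, with $\Phi(n)\to\infty$ and $\Phi(n)/W(n)\downarrow0$. Set
$$R_A(n)=\frac1{\Phi(n)}\sum_{k<n}w(k)\mu(k,A),\qquad\|A\|=\sup_{n\geq1}R_A(n).$$
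Summation by parts gives
\begin{equation}\label{abel}
\Phi(n)R_A(n)=w(n)S_A(n)+\sum_{k=1}^n(w(k-1)-w(k))S_A(k).
\end{equation}
Hence $\mathcal M_{w,\Phi}=\{A:\|A\|<\infty\}$ is a fully symmetric ideal with a Fatou norm.

\begin{thm}\label{weighted}
The following conditions are equivalent.
\begin{enumerate}[(i)]
\item Every fully symmetric trace on $\mathcal M_{w,\Phi}$ is a Dixmier trace.
\item $\mathcal M_{w,\Phi}$ coincides, as a set, with a Marcinkiewicz ideal.
\item $\sup\{w(m)/w(n):\ 1\leq m\leq n,\ \Phi(n)\leq2\Phi(m)\}<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
(iii)$\Rightarrow$(ii). Let $g(n)=\Phi(n)/w(n)$. Every $x\in\Ed$ satisfies $S_x(n)\leq\|x\|g(n)$. Conversely, let $x\geq0$ be non-increasing with $S_x(n)\leq g(n)$ for all $n\geq1$. Fix $n$ and split $\{1,\dots,n\}$ into the sets
$$J_j=\{l\leq n:\ 2^{-j-1}\Phi(n)<\Phi(l)\leq2^{-j}\Phi(n)\},\quad j\geq0.$$
If $l_j$ is the largest element of a non-empty $J_j$, then (iii) and the boundedness of $w(l-1)/w(l)$ give
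$$\sum_{l\in J_j}w(l-1)x(l-1)\leq Cw(l_j)S_x(l_j)\leq C2^{-j}\Phi(n).$$
So $\|x\|\leq2C$. The ideal thus consists of all $A$ with $S_A(n)=O(g(n))$.

Let $\psi$ be the supremum of $S_z$ over all finite joins $z$ of sequences $x\in\Ed$ with $S_x(n)\leq g(n)$, $n\geq1$. This supremum is directed, so $\psi$ is concave. By Lemma \ref{join}(iii), $\psi(n)\leq2g(n)$. Therefore $\mathcal M_{w,\Phi}=\mathcal M_\psi$.

(ii)$\Rightarrow$(i). There is $b\in\Ed$ with $x\ll b$ for all $x\in\Ed$. Every element of $\FS$ is then $b$-normal.

(i)$\Rightarrow$(iii). Suppose that (iii) fails. Since $\Phi(n)\to\infty$, the supremum in (iii) stays infinite when $m$ is required to be large. So we can choose $m_1<n_1<m_2<n_2<\cdots$ such that
\begin{gather}
\Phi(n_j)\leq2\Phi(m_j),\qquad w(m_j)\geq8^{2^j}w(n_j),\label{block1}\\
\Phi(m_{j+1})\geq2\Phi(n_j),\qquad\frac{\Phi(m_{j+1})}{W(m_{j+1})}\leq\frac{\Phi(n_j)}{2W(n_j)},\label{block2}\\
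w((j+1)t)\geq\tfrac34w(t),\qquad W(t)\leq2tw(t),\qquad t\geq m_j.\label{block3}
\end{gather}
Put $t_{j,0}=m_j$, and let $t_{j,i+1}$ be the least integer with $w(t_{j,i+1})\leq\frac14w(t_{j,i})$. By \eqref{block3}, $w(t_{j,i+1})\geq\frac18w(t_{j,i})$ and $jt_{j,i}<t_{j,i+1}$. By \eqref{block1}, these integers exist and lie in $[m_j,n_j]$ for $0\leq i\leq2^j$.

The sequence $e_t=\frac{\Phi(t)}{W(t)}\chi_{[0,t)}$ satisfies
$$R_{e_t}(n)=\frac{\Phi(t)}{\Phi(n)}\quad(n\geq t),\qquad R_{e_t}(n)=\frac{\Phi(t)/W(t)}{\Phi(n)/W(n)}\quad(n<t).$$
By \eqref{block2}, summing two geometric series shows that each of the sequences
$$x_\xi=\frac14\sum_{j\geq1}e_{t_{j,\lfloor2^j\xi\rfloor}},\quad\xi\in[0,1),$$
has norm at most $1$.

Let $F\subset[0,1)$ be finite and let $z=\bigvee_{\xi\in F}a_\xi x_\xi$. Take $j$ so large that the numbers $i=\lfloor2^j\xi\rfloor$, $\xi\in F$, are distinct. For $\xi\in F$, write $t=t_{j,i}$ and $t'=t_{j,i+1}$. If $jt<k\leq t'$, then
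$$S_{D_jz}(k)\geq S_z(t)\geq\frac{a_\xi t\Phi(t)}{4W(t)}\geq\frac{a_\xi\Phi(n_j)}{16w(t)}.$$
The sum of $w(k-1)-w(k)$ over this range of $k$ is $w(jt)-w(t')\geq\frac12w(t)$. The ranges belonging to different $\xi$ are disjoint. Hence \eqref{abel} gives
$$\|D_jz\|\geq R_{D_jz}(n_j)\geq\frac1{32}\sum_{\xi\in F}a_\xi.$$
Letting $j\to\infty$, we see that $\{x_\xi\}$ is an uncountable $\frac1{32}$-family for $\pi$. By Theorem \ref{criterion}, (i) fails.
\end{proof}

From now on, take
$$w(k)=\frac1{\log(k+2)},\qquad\Phi(n)=\sum_{k<n}\frac{w(k)}{k+1}\sim\log\log n.$$
The ratio $\Phi(n)/W(n)$ is a weighted mean of the numbers $1/(k+1)$, $k<n$, and it decreases to $0$. Thus $\mathcal G=\mathcal M_{w,\Phi}$ is of the type considered above, and \eqref{example} reads $\vartheta_\omega(A)=\omega(\{R_A(n+1)\}_{n\geq0})$.

\begin{thm}\label{explicit}
Let $\omega$ be a dilation invariant singular state. Then $\vartheta_\omega$ is a fully symmetric trace on $\mathcal G$, and
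$$\|\vartheta_\omega\|=\dist(\vartheta_\omega,\DT)=1.$$
There are positive $x_\xi\in\mathcal G$, $\xi\in[0,1)$, such that $\vartheta_\omega(x_\xi)=1$ for all $\xi$, while each Dixmier trace vanishes at all but countably many $x_\xi$. In particular, $\vartheta_\omega$ is not in the weak$^*$ closure of any countable subset of $\DT$.
\end{thm}
\begin{proof}
The map $\vartheta_\omega$ is additive on $\Ed$, and it is monotone by \eqref{abel}. For $x\in\Ed$ we have $x(n)\leq\|x\|\Phi(n+1)/W(n+1)$, whence $R_x(n+1)-R_x(n)\to0$. Moreover,
$$R_{D_2x}(2n)=\frac1{\Phi(2n)}\sum_{k<n}\frac{w(2k)+w(2k+1)}2\,x(k)=R_x(n)+o(1).$$
Hence $R_{D_2x}(n+1)=R_x(\lfloor n/2\rfloor+1)+o(1)$, and $\vartheta_\omega\circ D_2=\vartheta_\omega$ by dilation invariance. Lemma \ref{lifting} gives $\vartheta_\omega\in\FS$. Clearly, $\|\vartheta_\omega\|\leq1$.

For real $r\geq1$ and $\xi\in[0,1)$, put
$$t(r)=\lceil\exp(\exp(r^2))\rceil,\qquad f_r=\frac{2r}{W(t(r))}\chi_{[0,t(r))},\qquad x_\xi=\sum_{j\geq1}f_{j+\xi}.$$
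We have $W(t(r+1))\geq2W(t(r))$ for large $r$. So, if $t(J+\xi)\leq n<t(J+1+\xi)$, then
$$\sum_{k<n}w(k)x_\xi(k)=\sum_{j\geq1}2(j+\xi)\min\Big\{1,\frac{W(n)}{W(t(j+\xi))}\Big\}=J^2+O(J).$$
Also $\Phi(n)\sim J^2$ in this range. Thus $R_{x_\xi}(n)\to1$, so $x_\xi\in\mathcal G$ and $\vartheta_\omega(x_\xi)=1$.

We claim that
\begin{equation}\label{disjoint}
\pi(x_\xi\wedge x_\eta)=0,\quad\xi\neq\eta.
\end{equation}
For $y\in\Ed$, consider
$$L(y)=\sum_{k\geq0}w(k)y(k)=\sum_{k\geq1}(w(k-1)-w(k))S_y(k).$$
If $L(y)<\infty$, then $\|D_my\|\leq L(D_my)/\Phi(1)\to0$ by dominated convergence. It therefore suffices to show that $L(x_\xi\wedge x_\eta)<\infty$.

Let $1\leq r<s$ and $m=\lceil t(s)^{1/2}\rceil$. Split the sum defining $L$ at $m$, and use $W(t)\geq tw(t)$. With absolute constants $C$ and $C'$, we obtain
\begin{align*}
L(f_r\wedge f_s)&\leq w(0)S_{f_s}(m)+w(m)S_{f_r}(t(r))\\
&\leq C\big(se^{s^2}\exp(-\tfrac12e^{s^2})+re^{r^2-s^2}\big)\leq C'se^{-(s-r)s}.
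\end{align*}
For $\xi\neq\eta$, there is $\gamma>0$ such that $|(j+\xi)-(l+\eta)|\geq\gamma$ for all integers $j,l$. For non-negative numbers, $\min\{\sum_ju_j,\sum_lv_l\}\leq\sum_{j,l}\min\{u_j,v_l\}$. Consequently,
$$L(x_\xi\wedge x_\eta)\leq\sum_{j,l\geq1}L(f_{j+\xi}\wedge f_{l+\eta})\leq C'\sum_{j,l\geq1}(\max\{j,l\}+1)e^{-\gamma\max\{j,l\}}<\infty.$$
This proves \eqref{disjoint}.

Now let $\tau\in\DT$ be $b$-normal. For non-negative numbers, $\sum_iu_i\leq\max_iu_i+\sum_{i<j}\min\{u_i,u_j\}$. Hence, for finite $F\subset[0,1)$,
$$\sum_{\xi\in F}x_\xi\wedge nb\prec\prec nb+\sum_{\xi,\eta\in F,\ \xi<\eta}x_\xi\wedge x_\eta.$$
By \eqref{phi pi} and \eqref{disjoint}, $\sum_{\xi\in F}\tau(x_\xi\wedge nb)\leq n\tau(b)$. So, for each $n$, only countably many of the numbers $\tau(x_\xi\wedge nb)$ are non-zero. Since $\tau$ is $b$-normal, only countably many $\tau(x_\xi)$ are non-zero. It follows that any countably many Dixmier traces vanish at a common $x_\xi$, which separates them from $\vartheta_\omega$.

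It remains to compute the distance. We have $R_{D_mx_\xi}\leq R_{x_\xi}$, and $R_{D_mx_\xi}(n)\to0$ as $m\to\infty$ for each $n$. Hence $\pi(x_\xi)\leq\lim_nR_{x_\xi}(n)=1$. Given $\tau\in\DT$, choose $\xi$ with $\tau(x_\xi)=0$. Then
$$1=(\vartheta_\omega-\tau)(D_mx_\xi)\leq\|\vartheta_\omega-\tau\|\,\|D_mx_\xi\|.$$
Letting $m\to\infty$ gives $\|\vartheta_\omega-\tau\|\geq1$. Since $0\in\DT$ and $\|\vartheta_\omega\|\leq1$, both the norm and the distance equal $1$.
\end{proof}

Outside the class $\mathcal M_{w,\Phi}$, the equality $\DT=\FS$ does not force an ideal to be a Marcinkiewicz ideal. For $1\leq q<\infty$, let $\mathcal G_q$ be the fully symmetric ideal given by the Fatou norm
$$\|A\|_{\mathcal G_q}=\sup_{N\geq1}\Big(\frac1N\sum_{i=1}^Nu_i(A)^q\Big)^{1/q},\qquad u_i(A)=2^{-i}S_A(2^{2^i}).$$
Grouping the terms of \eqref{abel} between consecutive points $2^{2^i}$ shows that $\mathcal G_1=\mathcal G$, with equivalent norms.

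\begin{cor}
Each $\mathcal G_q$ carries non-zero fully symmetric traces and is not a Marcinkiewicz ideal. All its fully symmetric traces are Dixmier traces if and only if $q>1$.
\end{cor}
\begin{proof}
For $h=\{1/(k+1)\}_{k\geq0}$ and every $m$, we have $u_i(D_mh)\to\log2$ as $i\to\infty$. So $h\in\mathcal G_q$ and $\pi(h)>0$. Lemma \ref{hb} provides a non-zero fully symmetric trace.

The sequences $y_l=l^{1/q}2^{l-2^l}\chi_{[0,2^{2^l})}$ satisfy $u_i(y_l)\leq l^{1/q}2^{-|i-l|}$, with equality for $i=l$. They are therefore bounded in $\mathcal G_q$. If $\mathcal G_q=\mathcal M_{S_b}$, the closed graph theorem gives $u_l(b)\geq cl^{1/q}$ for some $c>0$ and all $l$. This contradicts $b\in\mathcal G_q$.

For $x_1,\dots,x_n$ in the unit ball, Lemma \ref{join}(iii) gives $u_i(\bigvee_jx_j)^q\leq2^q\sum_ju_i(x_j)^q$. Hence $\|\bigvee_jx_j\|_{\mathcal G_q}\leq2n^{1/q}$. If $q>1$, then Corollary \ref{sufficient} applies for large $n$. The case $q=1$ is Theorem \ref{explicit}.
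\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} Aliprantis C., Burkinshaw O. {\it Positive operators.} Academic Press, Orlando, 1985.
\bibitem{BGT} Bingham N., Goldie C., Teugels J. {\it Regular variation.} Cambridge University Press, Cambridge, 1987.
\bibitem{Dixmier} Dixmier J. {\it Existence de traces non normales.} C. R. Acad. Sci. Paris S\'er. A-B {\bf 262} (1966), A1107--A1108.
\bibitem{DPSS} Dodds P., de Pagter B., Semenov E., Sukochev F. {\it Symmetric functionals and singular traces.} Positivity {\bf 2} (1998), 47--75.
\bibitem{DK} Dole\v{z}al M., Kubi\'s W. {\it Perfect independent sets with respect to infinitely many relations.} arXiv:1510.05127.
\bibitem{Grothendieck} Grothendieck A. {\it Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$.} Canad. J. Math. {\bf 5} (1953), 129--173.
\bibitem{KSS} Kalton N., Sedaev A., Sukochev F. {\it Fully symmetric functionals on a Marcinkiewicz space are Dixmier traces.} Adv. Math. {\bf 226} (2011), 3540--3549.
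\bibitem{Kubis} Kubi\'s W. {\it Perfect cliques and $G_\delta$ colorings of Polish spaces.} Proc. Amer. Math. Soc. {\bf 131} (2003), 619--623.
\bibitem{LU} Levitina G., Usachev A. {\it Dixmier-type traces on semifinite symmetric spaces.} arXiv:2401.05095.
\bibitem{LSZ} Lord S., Sukochev F., Zanin D. {\it Singular traces. Theory and applications.} De Gruyter, Berlin, 2013.
\bibitem{MO} Mazur S., Orlicz W. {\it Sur les espaces m\'etriques lin\'eaires (II).} Studia Math. {\bf 13} (1953), 137--179.
\bibitem{SSUZ} Semenov E., Sukochev F., Usachev A., Zanin D. {\it Banach limits and traces on $\mathcal L_{1,\infty}$.} Adv. Math. {\bf 285} (2015), 568--628.
\bibitem{SZcrelle} Sukochev F., Zanin D. {\it Traces on symmetrically normed operator ideals.} J. reine angew. Math. {\bf 678} (2013), 163--200.
\bibitem{SZ} Sukochev F., Zanin D. {\it Dixmier traces are weak$^*$ dense in the set of all fully symmetric traces.} J. Funct. Anal. {\bf 266} (2014), 6158--6173; arXiv:1403.4718.
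\bibitem{Wodzicki} Wodzicki M. {\it Vestigia investiganda.} Mosc. Math. J. {\bf 2} (2002), 769--798.
\end{thebibliography}
\end{document}
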